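\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\nb}{\nabla_b}
\newcommand{\db}{\Delta_b}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Li-Yau Estimates And The Sharp Liouville Theorem On Complete Pseudo-Hermitian Manifolds With Arbitrary Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of the CR heat equation on complete pseudo-Hermitian manifolds of dimension $2m+1\geq5$. The only hypothesis is a lower bound on the tensor $Ric_b+2(m+1)Tor_b$ of the CR Lichnerowicz theorem; the torsion and its derivatives may be unbounded. We prove a Li-Yau type estimate, pointwise in the time derivative and averaged in the gradient, with constants depending only on $m$. It leads to a Harnack inequality and to heat kernel bounds. When the tensor is nonnegative, we deduce that every positive pseudo-harmonic function is constant. This extends Yau's Liouville theorem from Sasakian manifolds to manifolds with torsion. The coefficient $2(m+1)$ is optimal.
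\end{abstract}

\section{Introduction}

Yau \cite{Ya} proved that a complete Riemannian manifold of nonnegative Ricci curvature carries no nonconstant positive harmonic function. Li and Yau \cite{LY} found the parabolic estimate behind this theorem: on such a manifold, of dimension $n$, every positive solution of the heat equation obeys
\[
\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\leq\frac{n}{2t}.
\]
The hypothesis is a one-sided bound on a single tensor. The conclusion is invariant under scaling, so it still gives information as $t\to\infty$.

Subelliptic versions go back to Cao and Yau \cite{CaY}. On a pseudo-Hermitian manifold $(M^{2m+1},HM,J,\theta)$ the equation in question is the CR heat equation
\begin{equation}\label{heat}
\frac{\partial u}{\partial t}=\db u .
\end{equation}
If the pseudo-Hermitian torsion $A$ vanishes, that is, if $M$ is Sasakian, the theory is close to the Riemannian one. For nonnegative pseudo-Hermitian Ricci curvature, a scale invariant Li-Yau inequality, the Liouville theorem and two-sided heat kernel bounds are known from \cite{BG,BBG}; see also \cite{CKLT,Re}.

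Let us recall what is known when $A\neq0$. Dong, Ren and Zhao \cite{DRZ} considered complete noncompact manifolds with
\begin{equation}\label{old}
Ric_b+2(m-2)Tor_b\geq-k,\qquad |A|,\ |\nb A|\leq k_1
\end{equation}
(the notation is explained in \S2). For $\delta>1+18/m$ they obtained
\begin{equation}\label{oldLY}
\frac{|\nb u|^2}{u^2}-\delta\frac{u_t}{u}\leq C+\frac Ct,\qquad C=C(m,k,k_1,\delta).
\end{equation}
Related estimates on pseudo-Hermitian and contact manifolds appear in \cite{BW,Re,YZZ}. Their constants also depend on bounds for the torsion, and the Liouville theorems deduced in \cite{Re,YZZ} require $A=0$. Baudoin and Yang \cite{BY} recently characterized the Li-Yau inequality on Dirichlet spaces by volume doubling and a gradient bound for the semigroup. To our knowledge, neither of these properties is available here without bounds on $A$.

The purpose of this paper is to remove all bounds on the torsion, and to find the curvature condition under which Yau's theorem survives. The answer is
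\begin{equation}\label{L}
\mathcal L:=Ric_b+2(m+1)Tor_b\geq-k,\qquad k\geq0,
\end{equation}
with $k=0$ for the Liouville theorem. The tensor $\mathcal L$ is the one in the CR Lichnerowicz and Obata theorems \cite{Gr,LL,LW}. On closed manifolds it also governs the convexity of the entropy along the heat flow \cite{CW,Va}. Condition \eqref{old} implies \eqref{L} with a larger $k$.

The usual auxiliary functions contain the Reeb derivative of $\ln u$, whose Bochner formula involves $A$ and $\nb A$. We never estimate this derivative. Instead we construct, from two arbitrary functions, a vector field whose divergence contains no Reeb derivative and involves the curvature only through $\mathcal L$. This gives an integral inequality, Proposition \ref{key}. We apply it once to the product of a forward and a backward solution of \eqref{heat}, and once to the resolvent of a Schr\"odinger operator.

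Throughout, $M$ is connected, and \emph{complete} means that the Carnot-Carath\'eodory distance $d_{cc}$ is complete. This holds whenever the Webster metric is complete. We write $P_t$ for the heat semigroup and $H(x,y,t)$ for its kernel.

\begin{theorem}\label{T1}
Let $(M^{2m+1},HM,J,\theta)$, $m\geq2$, be a complete pseudo-Hermitian manifold satisfying \eqref{L}, and let $u$ be a positive solution of \eqref{heat} on $M\times(0,\infty)$. There are positive constants $\delta$ and $C$, depending only on $m$, such that
\begin{equation}\label{LYavg}
\frac1\tau\int_\tau^{2\tau}P_s\Big(\frac{|\nb u|^2}{u}(\cdot,t-s)\Big)(x)\,ds-\delta\,u_t(x,t)\leq C\Big(\frac1\tau+k\Big)u(x,t)
\end{equation}
for all $x\in M$ and $0<\tau\leq t/3$. Moreover
\[
-\frac{u_t}{u}\leq C\Big(\frac1t+k\Big)\qquad\text{on }M\times(0,\infty).
\]
\end{theorem}

An inequality of the form \eqref{LYavg} is what one gets by multiplying a pointwise Li-Yau inequality by $u$ and applying $P_s$. We do not prove a pointwise bound for $|\nb u|$ under \eqref{L}. Accordingly, in the Harnack inequality we measure the closeness of two points by the overlap of their heat kernels,
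\[
\varrho_t(x,y)=\int_M\min\{H(x,z,t),H(y,z,t)\}\,dz .
\]
When two-sided Gaussian bounds hold, as on Sasakian manifolds with $Ric_b\geq0$, a positive lower bound for $\varrho_t(x,y)$ is equivalent to an upper bound for $d_{cc}^2(x,y)/t$.

\begin{theorem}\label{T2}
Let $M$ and $u$ be as in Theorem \ref{T1}, and let $0<\eta\leq1$. If $kt\leq1$ and $\varrho_t(x,y)\geq\eta$, then
\[
u(y,t)\leq C(m,\eta)\,u(x,4t).
\]
\end{theorem}

Put $\mathcal B(x,t)=\{y:\varrho_t(x,y)>1/2\}$ and let $V(x,t)$ be its volume. The next theorem shows that these sets play the role of balls of radius $\sqrt t$.

\begin{theorem}\label{T3}
Let $M$ be as in Theorem \ref{T1}. There are $c,C>0$, depending only on $m$, such that for $kt\leq1$ and $0<s\leq ct$,
\begin{equation}\label{diag}
\int_{\mathcal B(x,t)}H(x,y,s)\,dy\geq\frac12,\qquad \frac{c}{V(x,t)}\leq H(x,x,t)\leq\frac{C}{V(x,t)},
\end{equation}
and $V(x,t)\leq CV(x,t/2)$. For $kt\le 1$ and every $\epsilon>0$,
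\begin{equation}\label{gauss}
H(x,y,t)\leq C(m,\epsilon)\,V(x,t)^{-\frac12}V(y,t)^{-\frac12}\exp\Big(-\frac{d^2_{cc}(x,y)}{(4+\epsilon)t}\Big).
\end{equation}
\end{theorem}

For $k=0$ these estimates hold at all scales. Our main application is the following form of Yau's theorem. A function $u$ is called pseudo-harmonic if $\db u=0$.

\begin{theorem}\label{T4}
Let $m\geq2$ and $a\in\mathbb R$.
\begin{enumerate}
\item[(i)] If $|a|\geq2(m+1)$, then on every complete pseudo-Hermitian manifold $M^{2m+1}$ with $Ric_b+a\,Tor_b\geq0$, all positive pseudo-harmonic functions are constant.
\item[(ii)] If $|a|<2(m+1)$, there is a complete pseudo-Hermitian manifold $M^{2m+1}$ with $Ric_b+a\,Tor_b\geq0$ which carries a nonconstant bounded pseudo-harmonic function.
\end{enumerate}
\end{theorem}

Our Bochner formula degenerates when $m=1$, and we leave the three-dimensional case of Theorems \ref{T1}--\ref{T3} and \ref{T4}(i) open.

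\section{CR Bochner formulas without Reeb derivatives}

We use the conventions of \cite{DRZ}; see \cite{DT} for background. Let $\xi$ be the Reeb field, $\nabla$ the Tanaka-Webster connection, and $\{Z_\alpha\}$ a local unitary frame of $H^{1,0}M$, so that $d\theta=2i\theta^\alpha\wedge\theta^{\bar\alpha}$. Subscripts denote covariant derivatives, $f_0=\xi f$, and repeated indices are summed. Thus $|\nb f|^2=2f_\alpha f_{\bar\alpha}$ and $\db f=f_{\alpha\bar\alpha}+f_{\bar\alpha\alpha}$. For $W=W^\alpha Z_\alpha+W^{\bar\alpha}Z_{\bar\alpha}\in HM$,
\[
Ric_b(W,W)=2R_{\alpha\bar\beta}W^\alpha W^{\bar\beta},\qquad Tor_b(W,W)=2\,\mathrm{Re}\,(iA_{\alpha\beta}W^\alpha W^\beta).
\]
Integrals and divergences refer to $\theta\wedge(d\theta)^m$. In this normalization the commutation relations of \cite[\S2]{Le} read
\begin{equation}\label{comm}
\begin{gathered}
f_{\alpha\beta}=f_{\beta\alpha},\qquad f_{\alpha\bar\beta}-f_{\bar\beta\alpha}=2if_0\delta_{\alpha\beta},\qquad f_{0\alpha}-f_{\alpha0}=A_{\alpha\beta}f_{\bar\beta},\\
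f_{\beta\alpha\bar\beta}-f_{\beta\bar\beta\alpha}=2if_{\alpha0}+R_{\alpha\bar\beta}f_\beta,\qquad f_{\bar\beta\alpha\beta}-f_{\bar\beta\beta\alpha}=2i(m-1)A_{\alpha\beta}f_{\bar\beta}.
\end{gathered}
\end{equation}
Let $S_f$ be the symmetric part of the horizontal Hessian. We identify symmetric tensors with endomorphisms of $HM$. Then
\begin{equation}\label{hess}
\nabla_W\nb f=S_fW-f_0JW\qquad(W\in HM).
\end{equation}

In \S\S2--4, $M$ is complete, $m\geq2$, and \eqref{L} holds. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $m$. Completeness provides compactly supported Lipschitz cut-off functions $0\le\phi_R\uparrow1$ with $|\nb\phi_R|\leq1/R$.

For a symmetric tensor $S$ on $HM$ set
\[
\kappa=\frac1{2m+1},\quad S^J=S(J\cdot,J\cdot),\quad \mathcal MS=S+3\kappa S^J,\quad Q(S)=\langle\mathcal MS,S\rangle .
\]
Since $\kappa\leq1/5$, the form $Q$ is positive definite. The following identity is a pointwise version of the computation behind the CR Lichnerowicz theorem; compare \cite{Gr,GL,LW}.

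\begin{lemma}\label{boch}
For every smooth real function $f$,
\[
\dv(\mathcal MS_f)=\nb\db f+(1-3\kappa)\mathcal L\,\nb f .
\]
\end{lemma}

\begin{proof}
The components of $S=S_f$ are $S_{\alpha\beta}=f_{\alpha\beta}$ and $S_{\alpha\bar\beta}=f_{\bar\beta\alpha}+if_0\delta_{\alpha\beta}$. Also $f_{\beta\bar\beta}=\frac12\db f+imf_0$. Hence \eqref{comm} gives
\begin{align*}
S_{\alpha\beta,\bar\beta}&=\tfrac12(\db f)_\alpha+i(m+2)f_{0\alpha}+R_{\alpha\bar\beta}f_\beta-2iA_{\alpha\beta}f_{\bar\beta},\\
S_{\alpha\bar\beta,\beta}&=\tfrac12(\db f)_\alpha-i(m-1)f_{0\alpha}+2i(m-1)A_{\alpha\beta}f_{\bar\beta}.
\end{align*}
Now $(\dv\mathcal MS)_\alpha=(1-3\kappa)S_{\alpha\beta,\bar\beta}+(1+3\kappa)S_{\alpha\bar\beta,\beta}$, and $(1+3\kappa)(m-1)=(1-3\kappa)(m+2)$. So $f_{0\alpha}$ cancels, leaving
$(\db f)_\alpha+(1-3\kappa)\big(R_{\alpha\bar\beta}f_\beta+2i(m+1)A_{\alpha\beta}f_{\bar\beta}\big)$.
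\end{proof}

Let $v>0$ and $h$ be smooth real functions, and let $\Lambda\geq0$ be a constant. Put
\begin{equation}\label{XY}
\begin{gathered}
p=\frac{\nb v}{v},\qquad G=\frac{S_v}{v},\qquad q=\nb h,\qquad N=S_h,\\
X=\db h+2\langle p,q\rangle,\qquad Y=\frac{\db v}{v}+|q|^2,\\
\mathcal E=|G|^2+|N|^2+|p|^4+|q|^4+\Lambda^2,\\
\mathcal Z=(Y+\Lambda)^2+\min\{X^2,(\db h)^2\}.
\end{gathered}
\end{equation}
We write $\dv_vW=v^{-2}\dv(v^2W)$, so that $X=\dv_vq$. The next lemma is a divergence identity with tuned coefficients, in the tradition of \cite{GS,JL}.

\begin{lemma}\label{field}
There is a smooth horizontal vector field $W$ with
\[
|W|\leq C\mathcal E^{3/4},\qquad \dv_vW\geq c\,\mathcal E-C(\mathcal Z+k^2).
\]
\end{lemma}

\begin{proof}
Write $d=\tr G$, $e=\tr N$, $s=\langle p,q\rangle$ and $\omega=\langle p,Jq\rangle$. From Lemma \ref{boch}, \eqref{hess} and $\dv(Jq)=2mh_0$ we get
\begin{align*}
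\dv_v(\mathcal MGp-d\,p)&=Q(G)-d^2+(1-3\kappa)\mathcal L(p,p),\\
\dv_v(\mathcal MNq-e\,q)&=Q(N)+2\mathcal MN(q,p)-eX+(1-3\kappa)\mathcal L(q,q),\\
\dv_v(|p|^2p)&=2G(p,p)+d|p|^2-|p|^4,\\
\dv_v(|q|^2p)&=2N(q,p)+|q|^2(d+|p|^2)+2h_0\omega,\\
\dv_v(sq)&=G(q,q)+N(q,p)+s^2+es-h_0\omega,\\
\dv_v(\omega Jq)&=G(Jq,Jq)-N^J(q,p)+\omega^2+(2m+1)h_0\omega,\\
\dv_vp&=d+|p|^2 .
\end{align*}
Let $\vartheta=1+\frac1m=\frac{1+\kappa}{1-\kappa}$ and define
\begin{align*}
W={}&(\mathcal MGp-d\,p)+(1-\kappa)(\mathcal MNq-e\,q)-(1-2\kappa)|p|^2p\\
&-(1-\tfrac\kappa2)|q|^2p+\kappa sq+2\kappa\omega Jq-\vartheta(1-2\kappa)\Lambda p .
\end{align*}
Clearly $|W|\leq C\mathcal E^{3/4}$. In $\dv_vW$ the terms $h_0\omega$ cancel, and so do the terms $N(q,p)$. We are left with
\begin{equation}\label{divW}
\dv_vW=\mathcal P+(1-3\kappa)\big(\mathcal L(p,p)+(1-\kappa)\mathcal L(q,q)\big),
\end{equation}
where
\begin{align*}
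\mathcal P={}&Q(G)-2\langle G,B\rangle+(1-\kappa)Q(N)+2\gamma\langle N,T\rangle\\
&-d^2-(1-2\kappa)|p|^2(d-|p|^2)-(1-\tfrac\kappa2)|q|^2(d+|p|^2)\\
&-(1-\kappa)eX+\kappa(s^2+es+2\omega^2)-\vartheta(1-2\kappa)\Lambda(d+|p|^2).
\end{align*}
Here $\gamma=\kappa(2-3\kappa)$ and
\[
B=(1-2\kappa)p\otimes p-\tfrac\kappa2q\otimes q-\kappa Jq\otimes Jq,\qquad T=\tfrac12(Jp\otimes Jq+Jq\otimes Jp).
\]
The rest of the proof is algebra in the variables $(G,N,p,q,\Lambda)$, with $X=e+2s$ and $Y=d+|q|^2$. We claim that
\begin{equation}\label{claim}
\mathcal P\geq\frac\kappa{20}(|p|^4+|q|^4)+\kappa\Lambda^2\qquad\text{whenever }\mathcal Z=0 .
\end{equation}
The condition $\mathcal Z=0$ says that $d=-|q|^2-\Lambda$, and that $e=0$ or $e=-2s$. We split $G$ and $N$ into trace and trace-free parts, and use $\frac1{2m}=\frac\kappa{1-\kappa}$.

\smallskip
\emph{Terms containing $e$.} Their sum is
\[
\frac{(1-\kappa)(1+3\kappa)}{2m}e^2+\frac\gamma mes-(1-\kappa)eX+\kappa es .
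\]
It vanishes for $e=0$. For $e=-2s$ it equals $(\frac2m-2\kappa)s^2\geq0$.

\smallskip
\emph{Terms containing $d$ or $\Lambda$.} Since $\tr B=(1-2\kappa)|p|^2-\frac32\kappa|q|^2$, their sum is
\[
-\vartheta d\big[(1-3\kappa)d+(1-2\kappa)|p|^2+(1-\tfrac52\kappa)|q|^2\big]-\vartheta(1-2\kappa)\Lambda(d+|p|^2).
\]
For $d=-|q|^2-\Lambda$ this equals
\[
\vartheta\big[\tfrac\kappa2|q|^4+(1-2\kappa)|p|^2|q|^2+\tfrac32\kappa\Lambda|q|^2+\kappa\Lambda^2\big].
\]

\emph{Trace-free parts.} Completing squares shows that they contribute at least $-Q^*(B)-\frac{\gamma^2}{1-\kappa}Q^*(T)$. Here, with $S^\circ$ the trace-free part of $S$,
\[
Q^*(S)=\langle\mathcal M^{-1}S^\circ,S^\circ\rangle=\frac{|S|^2-3\kappa\langle S,S^J\rangle}{1-9\kappa^2}-\frac{\kappa(\tr S)^2}{(1-\kappa)(1+3\kappa)} .
\]
One computes
\begin{align*}
|B|^2-3\kappa\langle B,B^J\rangle={}&(1-2\kappa)^2|p|^4+\kappa^2(\tfrac54-3\kappa)|q|^4\\
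&-\kappa(1-2\kappa)\big[(1-6\kappa)s^2+(2-3\kappa)\omega^2\big],\\
|T|^2-3\kappa\langle T,T^J\rangle={}&\tfrac12(|p|^2|q|^2+s^2+3\kappa\omega^2).
\end{align*}
The function $\frac{\kappa(2-3\kappa)^2}{2(1-\kappa)(1-9\kappa^2)}$ increases on $(0,\frac15]$ to $\frac{49}{128}<\frac25$. Therefore
\[
\frac{\gamma^2}{1-\kappa}Q^*(T)\leq\frac25\kappa\,(|p|^2|q|^2+s^2+\omega^2).
\]

Adding these contributions to the remaining terms of $\mathcal P$, we find
\[
\kappa^{-1}\mathcal P\geq a_1|p|^4+a_2|q|^4+a_3|p|^2|q|^2+a_4s^2+a_5\omega^2+\Lambda^2,
\]
where, for $0<\kappa\leq\frac15$,
\begin{align*}
a_1&=(1-2\kappa)\Big[\frac{2-9\kappa}{1-9\kappa^2}+\frac{1-2\kappa}{(1-\kappa)(1+3\kappa)}\Big]\geq\frac35\Big[\frac5{16}+\frac{15}{32}\Big]>\frac9{20},\\
a_2&=\frac12+\frac\kappa{1-\kappa}-\frac{\kappa(\frac54-3\kappa)}{1-9\kappa^2}\geq\frac12+\kappa-\frac54\kappa\geq\frac9{20},\\
a_3&=\frac12-\frac{2\kappa}{1-\kappa}-\frac{3\kappa(1-2\kappa)}{(1-\kappa)(1+3\kappa)}-\frac25\geq-\frac38-\frac25>-\frac45,\\
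a_4&=\frac35+\frac{(1-2\kappa)(1-6\kappa)}{1-9\kappa^2}\geq\frac35-\frac5{16}>0,\\
a_5&=\frac85+\frac{(1-2\kappa)(2-3\kappa)}{1-9\kappa^2}>0 .
\end{align*}
For $a_1$ we used that both fractions decrease in $\kappa$. Since $\frac45|p|^2|q|^2\leq\frac25(|p|^4+|q|^4)$, this proves \eqref{claim}.

If $\mathcal Z=0$ and $p,q,\Lambda$ all vanish, then $d=e=0$ and $\mathcal P=Q(G)+(1-\kappa)Q(N)$. Thus, on the compact set $\{\mathcal E=1,\ \Lambda\geq0\}$, we have $\mathcal P>0$ wherever $\mathcal Z=0$. It follows that $\mathcal P+C\mathcal Z\geq2c\,\mathcal E$ on this set. The functions $\mathcal P,\mathcal Z,\mathcal E$ are homogeneous of degree four when $p,q$ have weight one and $G,N,\Lambda$ have weight two, so the inequality holds everywhere. Finally, the curvature term in \eqref{divW} is at least $-k(|p|^2+|q|^2)\geq-c\,\mathcal E-Ck^2$.
\end{proof}

\begin{proposition}\label{key}
In the notation \eqref{XY}, if $v\in L^2(M)$, then
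\begin{equation}\label{E}
\int_Mv^2\big(|p|^4+|q|^4+\Lambda^2\big)\leq C\int_Mv^2\Big((Y+\Lambda)^2+\min\{X^2,(\db h)^2\}+k^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
Multiply the inequality of Lemma \ref{field} by $\phi_R^4v^2$ and integrate by parts. Since
$4\phi_R^3|\nb\phi_R||W|\leq\frac c2\phi_R^4\mathcal E+CR^{-4}$, we obtain
$\int\phi_R^4v^2\mathcal E\leq C\int v^2(\mathcal Z+k^2+R^{-4})$. Let $R\to\infty$.
\end{proof}

\section{Li-Yau type estimates}

We use the following standard consequences of hypoellipticity and the maximum principle \cite{Ho,Bo}. The kernel $H$ is smooth, positive and symmetric. Every nonnegative solution of \eqref{heat} satisfies $P_su(t)\leq u(t+s)$, where $u(t)=u(\cdot,t)$. A locally bounded family of solutions is precompact in $C^\infty_{loc}$. We abbreviate $H^x_t=H(x,\cdot,t)$.

Products $u(t-s)w(s)$ of two solutions are known as entropic interpolations. They have been used in connection with Li-Yau inequalities in \cite{BL,CCG,BY}. We apply Proposition \ref{key} to them.

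\begin{lemma}\label{bridge}
Let $u(t)$, $t>0$, and $w(s)$, $s>s_*\geq0$, be positive solutions of \eqref{heat} on $M$. Suppose that $\int_Mu(t)w(s)$ is a locally essentially bounded function of $(t,s)$.
\begin{enumerate}
\item[(i)] There is a function $\Phi$ with $\int_Mu(t)w(s)=\Phi(t+s)$ for almost all $(t,s)$.
\item[(ii)] If $\Phi$ is smooth, $\Lambda\geq0$ and $2s_*<\tau\leq t/3$, then
\begin{multline}\label{B}
\Lambda^2\Phi(t)+\frac1\tau\int_\tau^{2\tau}\!\!\int_Mu(t-s)w(s)\big(|\nb\ln u(t-s)|^4+|\nb\ln w(s)|^4\big)\,ds\\
\leq C\big[(\partial_t+\Lambda)^2\Phi(t)\big]_++C(\tau^{-2}+k^2)\Phi(t).
\end{multline}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\chi$ be the eighth power of a smooth function supported in $(0,\epsilon)$, with $\int\chi=1$. Replace $u(t)$ by $\tilde u(t)=\int\chi(r)u(t+r)\,dr$, and $w$ by the analogous $\tilde w$. The function $\int_M\tilde u(t)\tilde w(s)$ is smooth and may be differentiated under the integral sign. By H\"older's inequality,
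\begin{equation}\label{moll}
\frac{|\partial_t\tilde u|^4}{\tilde u^3}\leq\int\frac{|\chi'|^4}{\chi^3}(r)\,u(t+r)\,dr,
\end{equation}
and similarly for $\tilde w$; here $|\chi'|^4/\chi^3$ is bounded. It suffices to prove the lemma for $\tilde u,\tilde w$. Indeed, as $\epsilon\to0$, assertion (i) passes to the limit in $L^1_{loc}$, and (ii) passes to the limit by Fatou's lemma. We now drop the tildes.

Fix $t$, and evaluate $u$ at time $t-s$ and $w$ at time $s$. Use \eqref{XY} with
\[
v=\sqrt{uw},\qquad h=\tfrac12\ln(u/w).
\]
Then $\nb\ln u=p+q$ and $\nb\ln w=p-q$. Consequently
\[
a:=\frac{\db u}{u}+\Lambda=Y+\Lambda+X,\qquad b:=\frac{\db w}{w}+\Lambda=Y+\Lambda-X .
\]
By \eqref{moll}, $\int v^2(1+a^4+b^4)$ is locally bounded in $s$. By \eqref{E}, so is $\int v^2(|p|^4+|q|^4)$. Multiply
\begin{equation}\label{cont}
\partial_sv^2=-2Xv^2=-2\dv(v^2q)
\end{equation}
by $\phi_R$, integrate, and let $R\to\infty$. We see that $\int v^2$ does not depend on $s$, which is (i).

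\emph{Step 2.} Normalize $\Phi(t)=1$ and put $K=[(\partial_t+\Lambda)^2\Phi(t)]_++k^2$. Differentiating (i) once in each variable gives
\[
\int_Mv^2\big((Y+\Lambda)^2-X^2\big)=\int_Mv^2ab=(\partial_t+\Lambda)^2\Phi(t).
\]
Together with \eqref{E}, this yields
\begin{equation}\label{byX}
\int_Mv^2\big(|p|^4+|q|^4+\Lambda^2+a^2+b^2\big)\leq C\Big(K+\int_Mv^2X^2\Big).
\end{equation}
Choose a smooth function $0\leq\varphi(s)\leq1$, supported in $[\tau/2,5\tau/2]$ and equal to $1$ on $[\tau,2\tau]$, with $|\varphi'|\leq C/\tau$. It remains to bound the finite quantity
\[
\mathcal X=\int\varphi^4\Big(K+\int_Mv^2X^2\Big)ds .
\]

\emph{Step 3.} Since $a$ and $b$ are quotients of solutions,
\[
-\partial_sa=\db a+2\langle p+q,\nb a\rangle,\qquad \partial_sb=\db b+2\langle p-q,\nb b\rangle .
\]
With \eqref{cont} we get
\begin{align*}
-\partial_s(v^2a^2)&=2\dv\big(v^2(a\nb a+a^2q)\big)-2v^2|\nb a|^2,\\
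\partial_s(v^2b^2)&=2\dv\big(v^2(b\nb b-b^2q)\big)-2v^2|\nb b|^2 .
\end{align*}
Multiply by $\varphi^6\phi_R^2$, integrate, and absorb the terms containing $a\nb a$ and $b\nb b$. The remaining cut-off errors tend to zero as $R\to\infty$, by Step 1. As $2X=a-b$, we obtain from \eqref{byX}
\[
\int\varphi^6\int_Mv^2|\nb X|^2\,ds\leq\frac C\tau\int\varphi^4\int_Mv^2(a^2+b^2)\,ds\leq\frac{C\mathcal X}\tau .
\]
Since $X=\dv_vq$, another use of $\phi_R$ gives $\int v^2X^2=-\int v^2\langle\nb X,q\rangle$ for almost every $s$ with $\varphi(s)>0$. Also $\int\varphi^2\int_Mv^2|q|^2\,ds\leq C(\tau\mathcal X)^{1/2}$ by \eqref{byX}. The Cauchy-Schwarz inequality now shows that
\[
\mathcal X\leq2\tau K+C(\mathcal X/\tau)^{1/2}(\tau\mathcal X)^{1/4}.
\]
Hence $\mathcal X\leq C(\tau K+\tau^{-1})$, and \eqref{B} follows from \eqref{byX}.
\end{proof}

\begin{corollary}\label{uniq}
Every positive solution on $M\times(0,\infty)$ satisfies $P_su(t)=u(t+s)$. In particular $P_s1=1$.
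\end{corollary}

\begin{proof}
For $0<t<T$ let $\Psi(t,T)=P_{T-t}u(t)(x)\leq u(x,T)$. This is nondecreasing in $t$. It is continuous in $T$, since $P_su(t)$ is a locally bounded increasing limit of smooth solutions. Lemma \ref{bridge}(i) with $w(s)=H^x_s$ gives $\partial_t\Psi=0$ in the sense of distributions. So $\Psi$ is independent of $t$. Finally $\liminf_{t\uparrow T}\Psi(t,T)\geq u(x,T)$, because $H^x_s$ tends to the Dirac mass at $x$.
\end{proof}

Thus \eqref{B} holds with $w(s)=H^x_s$ and $\Phi=u(x,\cdot)$.

\begin{proposition}\label{AB}
There is $C_1=C_1(m)$ such that every positive solution on $M\times(0,\infty)$ satisfies $u_t/u\geq-C_1(1/t+k)$.
\end{proposition}

\begin{proof}
Let $y(t)=u_t(x,t)/u(x,t)$. Where $y(t)<0$, take $\Lambda=-y(t)$ and $\tau=t/3$ in \eqref{B}. At that time $(\partial_t+\Lambda)^2u=y'u$, so
\[
y^2\leq C_0\big([y']_++t^{-2}+k^2\big),\qquad C_0=C_0(m)\geq1 .
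\]
Let $C_1=4C_0$ and suppose $y(t_0)<-C_1(1/t_0+k)$. At every $t\in[t_0/2,t_0]$ with $y(t)\leq y(t_0)$ we then have $y'\geq y^2/(2C_0)>0$. Going backward from $t_0$, we see that this holds on the whole interval. Integrating $(-1/y)'\geq1/(2C_0)$ gives $-1/y(t_0)\geq t_0/(4C_0)$, a contradiction.
\end{proof}

Integrating in time, we get
\begin{equation}\label{time}
u(x,t_1)\leq(t_2/t_1)^{C_1}e^{C_1k(t_2-t_1)}u(x,t_2)\qquad(0<t_1\leq t_2).
\end{equation}
Applying the proposition to $2\pm P_tF$, and then iterating, we also get
\begin{equation}\label{anal}
|\db^jP_tF|\leq C(1/t+k)^j\qquad(|F|\leq1,\ j=1,2).
\end{equation}
Equivalently, $\|\partial_t^jH^x_t\|_1\leq C(1/t+k)^j$.

\begin{proof}[Proof of Theorem \ref{T1}]
Only \eqref{LYavg} remains. Let $\Lambda=C_2(1/\tau+k)$ and $\mathcal T=\partial_t+\Lambda$, where $C_2>32C_1$ is large. By Proposition \ref{AB}, if $z$ is a positive solution for times larger than $s_1$, then so is $\mathcal Tz$ for times larger than $s_1+\tau/32$. Hence $\mathcal T^ju$ and $\mathcal T^jH^x$, $0\leq j\leq4$, are positive for times larger than $\tau/8$.

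Let $\ell=1/\Lambda\leq\tau/4$. For $0\leq r\leq\ell$ and $j\leq2$ we apply Lemma \ref{bridge} to $u$ and $w(s)=(\mathcal T^jH^x)_{s-r}$, with $s_*=3\tau/8$. Here $\Phi(t)=\mathcal T^ju(x,t-r)$. To see this, integrate against a nonnegative test function of $s$, move the derivatives onto it, and use Corollary \ref{uniq}. By Fatou's lemma, $\int u(t-s)w(s)\leq\Phi(t)$ for every $s$.

For $C_2$ large, $\Lambda^2\Phi$ absorbs the last term of \eqref{B}. Put
\[
U(t)=e^{\Lambda t}u(x,t),\qquad W(s)=e^{\Lambda s}H^x_s,\qquad F(s)=e^{\Lambda(t-s)}\frac{|\nb u|^2}{u}(\cdot,t-s).
\]
Then \eqref{B} and the Cauchy-Schwarz inequality give
\begin{equation}\label{Wj}
\frac1\tau\int_\tau^{2\tau}\!\!\int_MF(s)\,W^{(j)}(s-r)\,ds\leq C\sqrt{U^{(j)}U^{(j+2)}}\,(t-r).
\end{equation}
By Taylor's formula,
\begin{align*}
W(s)&=W(s-\ell)+\ell W'(s-\ell)+\int_0^\ell rW''(s-r)\,dr,\\
U'(t)&=U'(t-\ell)+\ell U''(t-\ell)+\frac{\ell^2}2U'''(t-\ell)+\frac12\int_0^\ell r^2U^{(4)}(t-r)\,dr .
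\end{align*}
All terms are positive. Moreover $U(t-\ell)\le U(t)$ and $\int_0^\ell U''(t-r)\,dr\leq U'(t)$. Using \eqref{Wj} for each term of the first formula, and then the second formula with the Cauchy-Schwarz inequality, we obtain
\begin{align*}
\frac1\tau\int_\tau^{2\tau}\!\!\int_MFW\,ds&\leq C\big(\sqrt{UU''}+\ell\sqrt{U'U'''}\big)(t-\ell)+C\int_0^\ell r\sqrt{U''U^{(4)}}\,(t-r)\,dr\\
&\leq C\big(\sqrt{\Lambda UU'}+U'\big)(t)\leq C(U'+\Lambda U)(t).
\end{align*}
Division by $e^{\Lambda t}$ gives \eqref{LYavg}.
\end{proof}

\section{Harnack inequality and bounds for the heat kernel}

Our second use of Proposition \ref{key} gives a substitute for a pointwise gradient bound. What matters is the small factor $(\lambda_0/\lambda)^\alpha$ below.

\begin{lemma}\label{form}
There is $\alpha=\alpha(m)\in(0,1]$ with the following property. Let $F$ be smooth, with $|F|\leq1$ and $|\db F|\leq\lambda_0$, where $\lambda_0>0$ and $\lambda_0\geq k$. Then for all $\lambda\geq\lambda_0$ and all smooth $\psi$,
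\begin{equation}\label{F}
\int_M|\nb F|^2\psi^2\leq C\Big(\frac{\lambda_0}\lambda\Big)^\alpha\int_M\big(|\nb\psi|^2+\lambda\psi^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Using $\phi_R$, we may assume $\psi\in C_c^\infty$. Put $\rho=|\nb F|^2$. Call a pair $(\beta,\lambda)$ of positive numbers admissible if $\lambda\geq\max\{1,\sqrt\beta\}\lambda_0$ and
\[
\beta\int\rho\psi^2\leq\int\big(|\nb\psi|^2+\lambda\psi^2\big)\qquad\text{for all }\psi\in C_c^\infty .
\]
Integration by parts gives $\int\rho\psi^2\leq\lambda_0\int\psi^2+\frac12\int\rho\psi^2+2\int|\nb\psi|^2$. So $(\frac14,\lambda_0)$ is admissible.

Let $(\beta,\lambda)$ be admissible, and let $\mathcal H\geq\lambda$ be the Friedrichs extension of $-\db-\beta\rho+2\lambda$. Its inverse preserves positivity, by the Beurling-Deny criterion. For $0\leq g\in C_c^\infty$, $g\not\equiv0$, the function $v=\mathcal H^{-1}g$ is smooth. It is positive by the strong maximum principle, and $\lambda\|v\|_2\leq\|g\|_2$.

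Apply \eqref{E} with this $v$, with $h=\sqrt\beta F$ and $\Lambda=0$. Then $vY=2\lambda v-g$, and both $|\db h|$ and $k$ are at most $\lambda$. Hence
\[
\|\beta\rho\,\mathcal H^{-1}g\|_2\leq C_3\|g\|_2,\qquad C_3=C_3(m)\geq1 .
\]
This extends to all $g\in L^2$, by Fatou's lemma and $|\mathcal H^{-1}g|\leq\mathcal H^{-1}|g|$. In other words, $\|\beta\rho\psi\|_2\leq C_3\|\mathcal H\psi\|_2$ on the domain of $\mathcal H$.

By the Heinz inequality \cite{Ka}, such a bound between nonnegative self-adjoint operators passes to their square roots. Thus $\beta\int\rho\psi^2\leq C_3\langle\mathcal H\psi,\psi\rangle$, which shows that $((1+1/C_3)\beta,2\lambda)$ is admissible. Iteration proves \eqref{F} with $\alpha=\log_2(1+1/C_3)$.
\end{proof}

We call a positive solution $u$ on $M\times(0,\infty)$ \emph{$\sigma$-regular at $(y,t')$} if
\[
0<\sigma\leq t'/3,\qquad k\sigma\leq1,\qquad u_{tt}(y,t')\leq\sigma^{-2}u(y,t').
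\]
In that case we consider the probability densities
\[
\mu_s=\frac{u(t'-s)\,H^y_s}{u(y,t')} .
\]
By \eqref{B} with $\Lambda=0$ and the Cauchy-Schwarz inequality,
\begin{equation}\label{fisher}
\int_r^{2r}\!\!\int_M\mu_s\big(|\nb\ln u(t'-s)|^2+|\nb\ln\mu_s|^2\big)\,ds\leq C\qquad(0<r\leq\sigma).
\end{equation}
For a density $\mu$ we write $\mu(\Omega)=\int_\Omega\mu$.

\begin{lemma}\label{mix}
Let $u$ be $\sigma$-regular at $(y,t')$. If $kt\leq1$ and $0<\tau\leq\min\{\sigma,t/2\}$, then
\[
\|P_{t-\tau}\mu_\tau-H^y_t\|_1\leq C(\tau/t)^{\alpha/2}.
\]
\end{lemma}

\begin{proof}
Let $|F|\leq1$ and $F_s=P_{t-s}F$. By \eqref{anal}, Lemma \ref{form} applies to $F_s$, $s\leq t/2$, with $\lambda_0=C/t$. For $2r\leq\tau$ take $\lambda=\lambda_0t/r$ and $\psi=\sqrt{\mu_s}$. With \eqref{fisher} this gives
\begin{equation}\label{Fs}
\int_r^{2r}\!\!\int_M\mu_s|\nb F_s|^2\,ds\leq C(r/t)^\alpha .
\end{equation}
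Put $f=\ln u(t'-s)$ and $q=\nb f-\frac12\nb\ln\mu_s$. From \eqref{cont},
\[
\partial_s(\mu_sF_s)=-\dv\big(\mu_s(2F_sq+\nb F_s)\big)+2\mu_s\langle\nb f,\nb F_s\rangle .
\]
By \eqref{fisher} and \eqref{Fs}, the field under the divergence is integrable on $M\times[r,2r]$, and
\[
\Big|\int_M\mu_{2r}F_{2r}-\int_M\mu_rF_r\Big|\leq C(r/t)^{\alpha/2}.
\]
Sum over $r=2^{-j}\tau$, $j\geq1$. Since $\int\mu_sF_s\to P_tF(y)$ as $s\to0$, we get $|\int F(P_{t-\tau}\mu_\tau-H^y_t)|\leq C(\tau/t)^{\alpha/2}$.
\end{proof}

The next lemma uses a logarithmic estimate in the spirit of Moser \cite{Mo}.

\begin{lemma}\label{hit}
For each $\epsilon\in(0,1)$ there are $c_0\in(0,\frac16]$, $c_1>0$ and $L\geq1$, depending only on $m$ and $\epsilon$, with the following property. Let $u$ be $\sigma$-regular at $(y,t')$, and let $kt\leq1$ and $\sigma\leq c_0t$. Then there is $\tau\in[\sigma/2,\sigma]$ such that, for every open set $\Omega$ and every $x\in M$,
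\[
\mu_\tau(\Omega)+\varrho_t(x,y)\geq1+4\epsilon\quad\Longrightarrow\quad P_{2t}1_\Omega(x)\geq c_1(\sigma/t)^L .
\]
\end{lemma}

\begin{proof}
By \eqref{fisher} we can choose $\tau\in[\sigma/2,\sigma]$ with $\int|\nb\sqrt{\mu_\tau}|^2\leq C/\sigma$. Let $\nu_r=P_r\mu_\tau$ and $T=t-\tau$. Since $\sqrt{\nu_r}\geq P_r\sqrt{\mu_\tau}$, the spectral theorem gives
\[
\|\nu_r-\mu_\tau\|_1^2\leq8\Big(1-\int\sqrt{\nu_r\mu_\tau}\Big)\leq8r\int|\nb\sqrt{\mu_\tau}|^2\leq\frac{Cr}\sigma .
\]
Let $s$ be $\sigma$ times a small constant depending on $m$ and $\epsilon$. For $c_0$ small, this estimate and Lemma \ref{mix} give
\begin{equation}\label{tv}
\|\nu_s-\mu_\tau\|_1\leq\epsilon,\qquad\|\nu_T-H^y_t\|_1\leq\epsilon .
\end{equation}
Applying \eqref{B} to the pair of solutions $(1,\nu)$ on dyadic time intervals, we also have
\[
\int_s^T\!\!\int_M\frac{|\nb\nu_r|^2}{\nu_r}\,dr\leq C\ln\frac{2t}s .
\]

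For $0<\zeta<1$ let $g_r=\ln\big(\zeta+(1-\zeta)P_{r-s}1_\Omega\big)$, so that $\ln\zeta\leq g_r\leq0$. Then
\[
\partial_r(\nu g)=\dv(g\nb\nu+\nu\nb g)-2\langle\nb\nu,\nb g\rangle+\nu|\nb g|^2,
\]
and therefore
\[
\frac d{dr}\int\phi_R^2\,\nu g\geq-2\int\frac{|\nb\nu|^2}\nu-\frac2{R^2}-\frac{2|\ln\zeta|}R\int|\nb\nu| .
\]
Integrating over $[s,T]$ and letting $R\to\infty$, we find
\[
\int\nu_T|g_T|\leq\nu_s(\Omega^c)\,|\ln\zeta|+C_4\ln\frac{2t}s .
\]
On the set $E=\{P_{T-s}1_\Omega\leq\zeta\}$ we have $|g_T|\geq|\ln\zeta|-\ln2$. Choose $L=(C_4+1)/\epsilon$ and $\zeta=(s/2t)^L$. Then $\nu_T(E)\leq\nu_s(\Omega^c)+\epsilon$, and \eqref{tv} gives $H^y_t(E)\leq\mu_\tau(\Omega^c)+3\epsilon$. Hence
\[
H^x_t(E^c)\geq\varrho_t(x,y)-H^y_t(E)\geq\epsilon,
\]
so $P_{t+T-s}1_\Omega(x)\geq\epsilon\zeta$. Since $t\leq t+T-s\leq2t$, the lemma follows from \eqref{time}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
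Take $\epsilon=\eta/5$ in Lemma \ref{hit}. Let $t'\in(t/2,2t)$ be a maximum point of
\[
s\mapsto\big((s-t/2)(2t-s)\big)^Lu(y,s)
\]
on $[t/2,2t]$, and put $\ell=\min\{t'-t/2,\,2t-t'\}$. Comparison with $s=t$ gives
\begin{equation}\label{pick}
u(y,t')\geq\Big(\frac t{3\ell}\Big)^Lu(y,t).
\end{equation}
At $(y,t')$ we have $|\partial_t\ln u|\leq L/\ell$ and $\partial_t^2\ln u\leq2L/\ell^2$. So $u$ is $\sigma$-regular there with $\sigma=c_0\ell/(L+1)$.

Let $\tau$ be given by Lemma \ref{hit}, and let $\Omega=\{u(\cdot,t'-\tau)>\epsilon u(y,t')\}$. The definition of $\mu_\tau$ shows that $\mu_\tau(\Omega^c)\leq\epsilon$. The lemma and \eqref{pick} now give
\[
u(x,t'-\tau+2t)\geq\epsilon c_1\Big(\frac\sigma t\Big)^Lu(y,t')\geq\epsilon c_1\Big(\frac{c_0}{3(L+1)}\Big)^Lu(y,t).
\]
As $2t\leq t'-\tau+2t\leq4t$, we conclude by \eqref{time}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the mass of $\mathcal B(x,t)$.} Take $\epsilon=1/100$ in Lemma \ref{hit}. By \eqref{anal} we may fix $\sigma=c_2t$, with $c_2=c_2(m)\leq c_0$, so that $\sigma^2\|\partial_t^2H^x_t\|_1\leq\epsilon$. For $z\in M$ consider the solution $u=H(\cdot,z,\cdot)/H(x,z,t)$. Call $z$ good if $u$ is $\sigma$-regular at $(x,t)$ and $u(x,3t)\leq1/\epsilon$. By Markov's inequality, the other points have $H^x_t$-measure at most $2\epsilon$.

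Let $z$ be good. Apply Lemma \ref{hit} with $(y,t')=(x,t)$ and $\Omega=\{u(\cdot,t-\tau)>K\}$. If $\mu_\tau(\Omega)\geq4\epsilon$, then
\[
Kc_1c_2^L\leq u(x,3t-\tau)\leq C/\epsilon .
\]
So $\mu_\tau(\Omega)<4\epsilon$ for a suitable $K=K(m)$. We can therefore write $u(t-\tau)=KF+\psi$, with $0\leq F\leq1$, $\psi\geq0$ and $P_\tau\psi(x)\leq4\epsilon$.

By \eqref{anal}, the solution $1+P_rF$ is $c\tau$-regular at $(x,\tau)$. Apply Lemma \ref{mix} to it, with $(\tau,s)$ in place of $(t,\tau)$, and test the conclusion against $F$. For $s/t$ small this gives the variance bound
\[
\int_MH^x_s\,\big(P_{\tau-s}F-P_\tau F(x)\big)^2\leq C(s/t)^{\alpha/2}.
\]
Since $1=KP_\tau F(x)+P_\tau\psi(x)$, for $s\leq ct$ with $c$ small we obtain
\[
\int_MH^x_s\,|u(t-s)-1|\leq CK(s/t)^{\alpha/4}+8\epsilon\leq9\epsilon .
\]
For arbitrary $z$ the left side is at most $2$. Multiply by $H(x,z,t)$ and integrate in $z$. Using also $\|H^y_{t-s}-H^y_t\|_1\leq Cs/t\leq\epsilon$, we get
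\[
\int_MH(x,y,s)\,\|H^y_t-H^x_t\|_1\,dy\leq14\epsilon .
\]
Outside $\mathcal B(x,t)$ we have $\|H^y_t-H^x_t\|_1=2-2\varrho_t(x,y)\geq1$. This proves the first inequality in \eqref{diag}.

\emph{Step 2: the diagonal.} Step 1, the Cauchy-Schwarz inequality and \eqref{time} give
\[
\tfrac14\leq V(x,t)H(x,x,2ct)\leq CV(x,t)H(x,x,t).
\]
By Theorem \ref{T2}, $H(x,x,t)\leq CH(x,y,4t)$ for $y\in\mathcal B(x,t)$. Integration in $y$ gives $V(x,t)H(x,x,t)\leq C$. The doubling of $V$ then follows from \eqref{time}.

\emph{Step 3: the Gaussian factor.} We follow the wave equation method of \cite{CGT,Si}. It rests on the fact that the kernel of $\cos(s\sqrt{-\db})$ is supported in $\{d_{cc}\leq|s|\}$. Let $d=d_{cc}(x,y)$. If $d\leq2\sqrt t$, then \eqref{gauss} follows from $H(x,y,t)^2\leq H(x,x,t)H(y,y,t)$.

Otherwise choose an even cut-off $\chi$ with $\chi(s)=0$ for $|s|\leq d-\sqrt t$, $\chi(s)=1$ for $|s|\geq d-\sqrt t/2$, and $|\chi^{(j)}|\leq C_jt^{-j/2}$. Set
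\[
\Psi(\lambda)=(4\pi t)^{-1/2}\int_{\mathbb R}\chi(s)e^{-s^2/4t}\cos(s\lambda)\,ds .
\]
Fix an integer $n>C_1$. Integration by parts gives
\[
|\Psi(\lambda)|\leq C(m,\epsilon)(1+t\lambda^2)^{-n}e^{-d^2/(4+\epsilon)t}.
\]
If $\psi_1,\psi_2\geq0$ are test functions supported close to $x$ and $y$, then $\langle P_t\psi_1,\psi_2\rangle=\langle\Psi(\sqrt{-\db})\psi_1,\psi_2\rangle$. By \eqref{time}, and since $\langle P_s\psi_j,\psi_j\rangle$ decreases in $s$,
\[
\langle(1-t\db)^{-n}\psi_j,\psi_j\rangle=\int_0^\infty\frac{s^{n-1}e^{-s}}{(n-1)!}\langle P_{st}\psi_j,\psi_j\rangle\,ds\leq C\langle P_t\psi_j,\psi_j\rangle .
\]
The spectral theorem therefore yields
\[
\langle P_t\psi_1,\psi_2\rangle\leq C(m,\epsilon)\,e^{-d^2/(4+\epsilon)t}\langle P_t\psi_1,\psi_1\rangle^{1/2}\langle P_t\psi_2,\psi_2\rangle^{1/2}.
\]
Let $\psi_1,\psi_2$ tend to the Dirac masses at $x,y$, and use Step 2.
\end{proof}

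\section{The Liouville theorem and its sharpness}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Replacing a vector $W$ by $JW$ preserves $Ric_b(W,W)$ and changes the sign of $Tor_b(W,W)$. So the hypothesis says that $Ric_b(W,W)\geq|a||Tor_b(W,W)|$. It implies \eqref{L} with $k=0$.

We claim that $\varrho_t(x,y)\to1$ as $t\to\infty$, for all $x,y\in M$. Otherwise there are $t_j\to\infty$ and $|F_j|\leq1$ such that $|P_{t_j}F_j(x)-P_{t_j}F_j(y)|$ stays away from zero. The solutions $P_{t_j+s}F_j$, $|s|<1$, are uniformly bounded. Hence a subsequence of $P_{t_j}F_j$ converges in $C^\infty_{loc}$ to a function $F$ with $F(x)\neq F(y)$. On the other hand, \eqref{anal} and Lemma \ref{form}, with $\lambda_0=C/t_j$ and $\lambda=1$, show that $\nb F=0$. By Chow's theorem $F$ is constant, a contradiction.

Now let $u$ be positive and pseudo-harmonic, and let $\epsilon>0$. Then $u_\epsilon=u-\inf u+\epsilon$ is a positive stationary solution of \eqref{heat}. By the claim and Theorem \ref{T2}, $u_\epsilon(y)\leq C(m,\frac12)\,u_\epsilon(x)$ for all $x,y$. Taking the infimum over $x$ and letting $\epsilon\to0$ gives $u\equiv\inf u$.
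\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
On the Heisenberg group $\mathbb C^m\times\mathbb R$, with coordinates $(z,t)$, take
\[
\theta_0=dt+i(z_\alpha d\bar z_\alpha-\bar z_\alpha dz_\alpha),\qquad Z_\alpha=\partial_{z_\alpha}+i\bar z_\alpha\partial_t .
\]
For $\hat\theta=e^\Upsilon\theta_0$, the transformation laws of \cite[\S2]{Le} give, in our normalization and in the frame $Z_\alpha$,
\begin{equation}\label{conf}
\begin{aligned}
2\hat A_{\alpha\beta}&=i(\Upsilon_{\alpha\beta}-\Upsilon_\alpha\Upsilon_\beta),\\
\hat R_{\alpha\bar\beta}&=-\tfrac{m+2}2(\Upsilon_{\alpha\bar\beta}+\Upsilon_{\bar\beta\alpha})-\big(\tfrac12\db\Upsilon+(m+1)\Upsilon_\gamma\Upsilon_{\bar\gamma}\big)\delta_{\alpha\beta},\\
\hat\Delta_bf&=e^{-\Upsilon}\big(\db f+m\langle\nb\Upsilon,\nb f\rangle\big).
\end{aligned}
\end{equation}
Let $M$ be the complement of the origin. Put $w=|z|^2-it$, which is a CR function, and $s=\ln|w|^2$. With $\psi=s_\gamma s_{\bar\gamma}=4|z|^2/|w|^2$ we have
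\[
s_\alpha=2\bar z_\alpha/w,\qquad s_{\alpha\beta}=-s_\alpha s_\beta,\qquad s_{\alpha\bar\beta}+s_{\bar\beta\alpha}=\psi\,\delta_{\alpha\beta}.
\]
For $\Upsilon=\Upsilon(s)$ and $b=-\Upsilon'-(\Upsilon')^2$, formula \eqref{conf} becomes
\begin{align*}
2\hat A_{\alpha\beta}&=i(b+\Upsilon'')s_\alpha s_\beta,\\
\hat R_{\alpha\bar\beta}&=(m+1)b\,\psi\,\delta_{\alpha\beta}-\Upsilon''\big(\psi\,\delta_{\alpha\beta}+(m+2)s_\alpha s_{\bar\beta}\big).
\end{align*}
Choose $\Upsilon=-s/2+\ln\cosh(\epsilon s)$. Then $\frac14-\epsilon^2\leq b\leq\frac14$ and $0<\Upsilon''\leq\epsilon^2$. For small $\epsilon$, the tensors of $\hat\theta$ therefore satisfy
\[
(Ric_b+a\,Tor_b)(W,W)\geq\Big[\big(2(m+1)-|a|\big)b-\big(2(m+3)+|a|\big)\epsilon^2\Big]\psi\,W^\alpha W^{\bar\alpha}\geq0 .
\]

The contact form $\theta_1=\theta_0/|w|$ is invariant under the dilation $(z,t)\mapsto(2z,4t)$, whose quotient is compact. So $\theta_1$ is complete, and hence so is $\hat\theta=\cosh(\epsilon s)\,\theta_1$. Finally, for $f=f(s)$,
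\[
\hat\Delta_bf=2e^{-\Upsilon}\psi\,\big(f''+m\epsilon\tanh(\epsilon s)f'\big).
\]
Thus $f=\int_0^s\cosh^{-m}(\epsilon r)\,dr$ is a nonconstant bounded pseudo-harmonic function.
\end{proof}

\begin{remark}
In this example $\ln\cosh(\epsilon s)$ is nonnegative, and its derivatives of every positive order are bounded with respect to $\theta_1$. It follows that $|A|$ and $|\nb A|$ are bounded for $\hat\theta$. The proper function $s$ has bounded gradient in the Webster metric, so that metric is complete too. Taking $a=2(m-2)$, we get a manifold satisfying \eqref{old} with $k=0$ on which the Liouville theorem fails. Hence the additive constant in \eqref{oldLY} cannot be dropped when $k=0$.
\end{remark}

\begin{remark}
There are simple non-Sasakian manifolds to which Theorem \ref{T4}(i) applies. The computation above with $\epsilon=0$ shows that the cylinder $(M,\theta_1)$ has $\mathcal L\geq0$ and $A\not\equiv0$. Similarly, on the whole Heisenberg group the forms $|w+1|^{-2\beta}\theta_0$, $0<\beta\leq\frac12$, are complete, and by \eqref{conf} they have $\mathcal L>0$ and $A\not\equiv0$.
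\end{remark}

\end{document}
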